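# Symplectic 4-manifolds with prescribed fundamental group at bounded distance from the Bogomolov–Miyaoka–Yau line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres realized the region $0\le c_1^2\le 8\chi_h-1$, apart from one point, by irreducible symplectic 4-manifolds whose fundamental group is abelian with at most two generators. For the same groups we realize every lattice point with $0\le c_1^2\le 9\chi_h-27$. At each point we obtain a homeomorphism type with infinitely many irreducible symplectic and infinitely many irreducible nonsymplectic smooth structures. A version with a larger constant holds for every finitely presented group. The main step is a construction, for every $\chi\ge 9$, of a simply connected minimal complex surface of general type with $K^2\ge 9\chi-24$.

## 1. Introduction

For a closed oriented 4-manifold put $c_1^2=2e+3\sigma$ and $\chi_h=(e+\sigma)/4$. We abbreviate these to $c$ and $\chi$, so $\sigma=c-8\chi$. The Bogomolov–Miyaoka–Yau (BMY) line is $c=9\chi$.

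A smooth 4-manifold is *minimal* if it has no $\overline{\mathbb{CP}}{}^2$ summand. It is *irreducible* if every smooth connected sum decomposition has a summand homeomorphic to $S^4$. We write $\mathbb Z_0=\mathbb Z$ and $\mathbb Z_1=1$.

### Previous results

Torres [To] realized all pairs $(c,\chi)\neq(1,1)$ with $0\le c\le 8\chi-1$ by irreducible symplectic manifolds with fundamental group $\mathbb Z_p$, $\mathbb Z_p\oplus\mathbb Z_q$, $\mathbb Z$, $\mathbb Z\oplus \mathbb Z_q$ or $\mathbb Z^2$. He built on the simply connected results of [ABBKP, AP1]. For $\chi\ge2$ he obtained infinitely many symplectic and nonsymplectic smooth structures when the group is cyclic or is $\mathbb Z_q\oplus\mathbb Z_q$ with $q$ an odd prime.

In nonnegative signature the known results are of three kinds.

* **Small signature.** Baykur and Hamada [BH] realized $\sigma=0$, $\chi\ge5$ in the simply connected case; see also [Pre1]. Akhmedov, Sakallı and Yeung [ASY] used ball quotients to obtain small simply connected examples of positive signature. The preprint [Pre2] realizes $(e,\sigma)=(31,1)$ with nontrivial finite cyclic groups.
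* **Sequences with $c/\chi\to9$.** These were constructed by Stipsicz [St] and Niepel [Ni], by Baldridge and Kirk [BK1] for arbitrary groups, and by Roulleau and Urzúa [RU] among simply connected complex surfaces. Along these sequences $9\chi-c$ is unbounded.
* **Regions.** Regions of positive signature were filled by J. Park [Pa1, Pa2] and by Akhmedov, Hughes and B. D. Park [AHP, AP2]. In the simply connected spin case, Akhmedov, Park and Urzúa [APU] filled the admissible points up to distance $O(\chi^{6/7})$ from the BMY line. Fushida-Hardy, Harris and Park [FHP] improved this to $O(\chi^{4/5}\log^2\chi)$, assuming Cramér's conjecture.

To my knowledge, every previous filling result, spin or nonspin, leaves a strip of unbounded width below the BMY line.

The closest construction to ours is that of Rito and Roulleau [RR]. They build a tower of triple covers of a quotient of the Cartwright–Steger surface, with resolutions on the line $K^2=9\chi-18$. The values of $\chi$ in this tower grow geometrically. Simple connectivity is verified there for the first few members and conjectured in general.

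### New results

For a finitely presented group $G$ define $k$ as follows. If $G\cong\mathbb Z_p\oplus\mathbb Z_q$ with $p,q\ge0$, let $k=0$. This covers the trivial group and all the groups in [To]. Otherwise let $k$ be the number of generators plus the number of relators in some presentation of $G$.

**Theorem A.** *Let $c,\chi$ be integers with*
$$0\le c\le 9\chi-27-9k .$$
*There is a closed symplectic 4-manifold $Z$ with $\pi_1(Z)\cong G$, with $(c_1^2,\chi_h)=(c,\chi)$, and with nonspin universal cover. Its homeomorphism class contains*

1. *infinitely many pairwise nondiffeomorphic minimal symplectic manifolds, and*
2. *infinitely many pairwise nondiffeomorphic minimal manifolds that are not symplectic with either orientation.*

*If $G$ is residually finite, in particular if $G$ is abelian, all these manifolds are irreducible.*

**Theorem B.** *For every $\chi\ge9$ there is a simply connected minimal complex surface of general type with $\chi(\mathcal O)=\chi$ and*
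$$K^2=9\chi-22\quad(\chi\text{ odd}),\qquad K^2=9\chi-24\quad(\chi\text{ even}).$$

Let $L_p$ be the spun lens space, a rational homology 4-sphere with fundamental group $\mathbb Z_p$.

**Corollary C.** *If $0\le c\le 9\chi-27$ and $p\ge2$, each of*
$$(2\chi-1)\mathbb{CP}^2\#(10\chi-c-1)\overline{\mathbb{CP}}{}^2,\qquad (2\chi-1)\mathbb{CP}^2\#(10\chi-c-1)\overline{\mathbb{CP}}{}^2\#L_p,$$
$$2\chi\,\mathbb{CP}^2\#(10\chi-c)\overline{\mathbb{CP}}{}^2\#(S^1\times S^3)$$
*has infinitely many irreducible symplectic and infinitely many irreducible nonsymplectic smooth structures. In particular this holds for $a\mathbb{CP}^2\#b\overline{\mathbb{CP}}{}^2$ whenever $a$ is odd and $(a+53)/2\le b\le 5a+4$.*

For every $\chi\ge27$, the range of Theorem A with $k=0$ strictly contains Torres's range. It realizes each signature $\sigma\ge0$ for all $\chi\ge\sigma+27$. The statement about smooth structures now applies to all of his groups.

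It is conjectured that $c\le9\chi$ for simply connected symplectic 4-manifolds (see [FHP]). If so, Theorem A settles the simply connected nonspin minimal geography outside the 27 lines $c=9\chi-j$, $0\le j\le26$. We do not claim that 27 is optimal. For signature near zero, the papers above reach smaller values of $\chi$.

Sections 2 and 3 construct the complex surfaces. Section 4 fills the region in the simply connected case. Section 5 introduces the group $G$, and Section 6 produces the smooth structures.

## 2. A family of base changes

Let $X$ be the Cartwright–Steger surface. We use the following known facts, several of which were established with computer assistance.

* **(X1)** $X$ is a compact ball quotient with $K_X$ ample, $K_X^2=9$, $e(X)=3$ and $H_1(X;\mathbb Z)=\mathbb Z^2$ [CS].
* **(X2)** The Albanese map $\alpha:X\to E$ is a fibration over an elliptic curve, with connected fibres of genus 19 [CKY].
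* **(X3)** $\operatorname{Aut}X=\langle\gamma\rangle\cong\mathbb Z_3$ acts on $E$ with three fixed points $p_0,p_1,p_2$. It has nine fixed points on $X$, three on each $\alpha^{-1}(p_i)$. Those over $p_0$ have type $\frac13(1,1)$ and the others have type $\frac13(1,2)$ [CKY].
* **(X4)** The fibres $\alpha^{-1}(p_i)$ are smooth, and every singular fibre of $\alpha$ is reduced and nodal [Ri, KY].
* **(X5)** $X/\mathbb Z_3$ is simply connected. This is due to Cartwright and Steger; see [Ke], where (X1)–(X3) are also collected.

Indices of the points $p_i$ are read modulo 3.

**Lemma 1.** *Let $d\ge2$ be prime to 3. There are a genus 2 curve $C$ with a $\mathbb Z_3$-action and an equivariant holomorphic map $f:C\to E$ of degree $d$ with the following properties.*

(a) *$C/\mathbb Z_3\cong\mathbb P^1$. The action has four fixed points, and $f$ is unramified elsewhere. The images of the fixed points and the local degrees of $f$ at them are*
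$$(p_0,1),\quad(p_1,2),\quad(p_d,2),\quad(p_{d+1},1).$$

(b) *$f_*:\pi_1(C)\to\pi_1(E)$ is onto.*

*Proof.* In the symmetric group on $\{1,\dots,d\}$ let $\tau_j=(j\ \ j+1)$. For $i\in\mathbb Z_3$ let $u_i$ be the product of the $\tau_j$ with $1\le j\le d-1$ and $j\equiv i$. These transpositions are disjoint, so $u_i^2=1$. Put $s_i=u_{i-1}u_i$. Then
$$s_0s_1s_2=u_2u_0\,u_0u_1\,u_1u_2=1.$$
The orbits of $s_i$ are the sets
$$I_j=\{j-1,j,j+1\}\cap\{1,\dots,d\},\qquad 0\le j\le d+1,\quad j\equiv i \pmod 3.$$
Any two consecutive integers lie in a common $I_j$, so the $s_i$ generate a transitive group. The sets $I_0,I_1,I_d,I_{d+1}$ have sizes $1,2,2,1$, and all the others have size 3.

By the Riemann existence theorem there is a connected cover $h:B\to E/\mathbb Z_3\cong\mathbb P^1$ of degree $d$, with monodromy $s_i$ around the image of $p_i$ and no other branching. There are $d+2$ points over these three points, so $B\cong\mathbb P^1$ by Riemann–Hurwitz.

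Let $C$ be the normalization of $B\times_{\mathbb P^1}E$, and let $f$ be the projection to $E$. Consider a point of $B$ of ramification index $n$ over the image of $p_i$. There the fibre product has local equation $t^n=z^3$. If $n=3$, the normalization has three branches, permuted by $\mathbb Z_3$ and unramified over $E$. If $n=1$ or $2$, it has a single branch $t=w^3$, $z=w^n$. So $C\to B$ is a connected cyclic triple cover with exactly four branch points. Hence $C$ has genus 2, and (a) holds.

For (b), base $C$ at a fixed point. Let $E'\to E$ be the finite unramified cover corresponding to $f_*\pi_1(C)$. This subgroup is $\mathbb Z_3$-invariant, so the action lifts to $E'$ in such a way that the lift $C\to E'$ is equivariant. Thus $h$ factors as
$$B\to E'/\mathbb Z_3\to E/\mathbb Z_3 .$$
The ramification indices of the second map divide 3. Its sheets therefore form a transitive quotient of $\{1,\dots,d\}$ on which each $s_i^3$ acts trivially. The image of the sheet $1$ is fixed by $s_0$ and by $s_1^2$. It is therefore fixed by $s_1$, and so by the whole group. Hence there is only one sheet, and $E'=E$. ∎

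## 3. The complex surfaces

Fix $d$ and $f$ as in Lemma 1. Let $Y=X\times_EC$, with projections $\rho:Y\to X$ and $\beta:Y\to C$. By (X4), $f$ is branched only over regular values of $\alpha$. So $Y$ is smooth and $\beta$ is a Lefschetz fibration. Denote its fibre by $F$.

The diagonal $\mathbb Z_3$-action on $Y$ has twelve fixed points, three on each of four smooth fibres. Let
$$\pi:S_d\to Y/\mathbb Z_3$$
be the minimal resolution.

**Proposition 2.** *$S_d$ is a minimal surface of general type, and*
$$(K^2,\chi)=\Big(3d+44,\ \frac{d+22}3\Big)\ \text{ if } d\equiv2,\qquad (K^2,\chi)=\Big(3d+45,\ \frac{d+23}3\Big)\ \text{ if } d\equiv1\pmod 3 .$$

*Proof.* The ramification divisor of $f$ has degree 2, so $K_Y$ is numerically equivalent to $\rho^*K_X+2F$. This is ample, since $\rho$ is finite and $F$ is nef. We have $\rho^*K_X\cdot F=36$ and $e(F)=-36$, so
$$K_Y^2=9d+144,\qquad e(Y)=3d+72 .$$

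The generator $\gamma$ acts on each $T_{p_i}E$ by the same primitive cube root of unity $\zeta$. At a fixed point of $X$ it acts on the tangent line of the fibre by $\zeta^w$. By (X3), $w=1$ over $p_0$ and $w=2$ over $p_1,p_2$. At a fixed point of $C$ where $f$ has local degree $n\in\{1,2\}$, it acts by $\zeta^n$, because $n^2\equiv1 \pmod 3$. The corresponding fixed points of $Y$ therefore have type $\frac13(1,1)$ if $w=n$, and type $\frac13(1,2)$ otherwise.

Let $a$ and $b$ be the numbers of fixed points of these two types. Lemma 1(a) gives $(a,b)=(12,0)$ if $d\equiv2$, and $(a,b)=(9,3)$ if $d\equiv1$. A point of the first type is resolved by one $(-3)$-curve $\Theta_j$. A point of the second type is resolved by a chain of two $(-2)$-curves. Hence
$$K_{S_d}=\pi^*K_{Y/\mathbb Z_3}-\tfrac13\sum_{j=1}^a\Theta_j,\qquad K_{S_d}^2=\frac{K_Y^2-a}3,\qquad e(S_d)=\frac{e(Y)-12}3+2a+3b .$$
So $(K^2,e)$ is $(3d+44,\,d+44)$ or $(3d+45,\,d+47)$ respectively. Noether's formula gives $\chi$.

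Suppose that $\Lambda\subset S_d$ is a $(-1)$-curve. It is not contracted by $\pi$. Put $n_j=\Lambda\cdot\Theta_j\ge0$ and $n=\sum n_j$. Since $K_{Y/\mathbb Z_3}$ is ample,
$$0<\pi^*K_{Y/\mathbb Z_3}\cdot\Lambda=-1+n/3,$$
so $n\ge4$. The divisor $H=n\Lambda+\sum n_j\Theta_j$ satisfies
$$K_{S_d}\cdot H=0,\qquad H^2=-n^2+(2n-3)\sum n_j^2\ \ge\ n(n-3)>0 .$$
As $K_{S_d}^2>0$, this contradicts the Hodge index theorem. So $S_d$ is minimal. It is of general type because $K_{S_d}^2>9$. ∎

**Proposition 3.** *The group $\pi_1(S_d)=\pi_1(Y/\mathbb Z_3)$ is cyclic of order dividing $\gcd(d,4)$. It is generated by the image of the fundamental group of any smooth fibre of $\beta$.*

*Proof.* Resolving a cyclic quotient singularity replaces one simply connected neighbourhood by another, so it does not change $\pi_1$. Take a fixed point of $Y$ and its images as base points. Put
$$V_X=\ker(\pi_1X\to\pi_1E),\qquad V_Y=\ker(\pi_1Y\to\pi_1C).$$
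By (X1), $V_X$ is the commutator subgroup of $\pi_1X$.

*Step 1: $\rho_*:V_Y\to V_X$ is an isomorphism.* Pull each of the two Lefschetz fibrations back to the universal cover of its base, which is a plane. This shows that each of $V_X,V_Y$ is the quotient of $\pi_1F$ by the normal closure of the vanishing cycles, transported to $F$ along all paths of regular values. It suffices to show that these two sets of vanishing cycles agree.

Let $E^\circ$ be the set of regular values of $\alpha$. Then $C^\circ=f^{-1}(E^\circ)$ is the set of regular values of $\beta$. The image of $\pi_1C^\circ\to\pi_1E^\circ$ has finite index, and so defines a finite cover of $E^\circ$ through which $f$ factors. Since $f$ is unramified over $E\setminus E^\circ$, this cover extends to an unramified cover of $E$. It is trivial by Lemma 1(b). Thus $\pi_1C^\circ\to\pi_1E^\circ$ is onto.

Consequently every path in $E^\circ$ starting at the base point is homotopic, relative to its endpoints, to the image of a path in $C^\circ$ starting at the base point. The map $\rho$ identifies parallel transport along a path in $C^\circ$ with parallel transport along its image. It also identifies a neighbourhood of each singular fibre of $\beta$ with a neighbourhood of a singular fibre of $\alpha$. So the two sets of vanishing cycles agree.

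Together with Lemma 1(b), this also shows that $\rho_*:\pi_1Y\to\pi_1X$ is onto.

*Step 2: $\pi_1(S_d)$ is an abelian quotient of $V_Y$.* The groups $P=\pi_1Y\rtimes\mathbb Z_3$ and $\Gamma=\pi_1X\rtimes\mathbb Z_3$ act on the universal covers of $Y$ and $X$. The map $\rho$ induces a surjection $\varphi:P\to\Gamma$. Let $P_0\lhd P$ be generated by the elements that have a fixed point. By Armstrong's theorem [Ar], $\pi_1(Y/\mathbb Z_3)=P/P_0$. By the same theorem and (X5), $\Gamma$ is generated by elements that have a fixed point.

Each $p_i$ occurs in the list in Lemma 1(a). So each of the nine fixed points of $X$ is the image of a fixed point of $Y$. The stabilizers of corresponding lifts have order 3 and are identified by $\varphi$. Thus the normal subgroup $\varphi(P_0)$ contains every point stabilizer of $\Gamma$, and
$$\varphi(P_0)=\Gamma .$$

The same argument applies to the surjection $P\to P/V_Y=\pi_1C\rtimes\mathbb Z_3$. Indeed, $C/\mathbb Z_3$ is simply connected, and each fixed point of $C$ is the image of a fixed point of $Y$. Hence $P=P_0V_Y$, so $V_Y$ surjects onto $P/P_0$. This proves the last assertion of the proposition.

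Now let $g\in P$ and $v\in V_Y$. Choose $r\in P_0$ with $\varphi(r)=\varphi(g)$. The elements $gvg^{-1}$ and $rvr^{-1}$ lie in $V_Y$ and have the same image in $V_X$. By Step 1 they are equal. Therefore $gvg^{-1}\equiv v$ modulo $P_0$, and $P/P_0$ is abelian.

*Step 3: the order.* By Step 2, $\pi_1(S_d)$ is a quotient of the image of $V_Y$ in $H_1(Y)$. The five-term exact sequences of the two group extensions give a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
H_2(Y)&\to&H_2(C)&\to&V_Y/[\pi_1Y,V_Y]&\to&H_1(Y)\\
\downarrow&&\ \ \downarrow{\scriptstyle d}&&\ \ \downarrow{\scriptstyle\cong}&&\downarrow\\
H_2(X)&\to&H_2(E)&\to&V_X/[\pi_1X,V_X]&\xrightarrow{\,0\,}&H_1(X).
\end{array}$$
The third vertical map is an isomorphism by Step 1 and the surjectivity of $\rho_*$.

The Poincaré dual of $K_X$ maps to $36[E]\in H_2(E)$. So $V_X/[\pi_1X,V_X]$ is cyclic of order dividing 36, generated by the image of $[E]$. The image of $V_Y$ in $H_1(Y)$ is the quotient of this group by $d$ times the generator. It is therefore cyclic of order dividing $\gcd(d,36)=\gcd(d,4)$. ∎

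**Proof of Theorem B.** Take $d=3\chi-22$ if $\chi$ is odd and $d=3\chi-23$ if $\chi$ is even. In both cases $d\ge5$ is odd and prime to 3. Apply Propositions 2 and 3. ∎

The symplectic construction will use a surface of small genus in $S_d$. Fix a Kähler form on $S_d$.

**Lemma 4.** *$S_d$ contains a connected symplectic surface $D$ of genus 6 and square $-2$ such that $\pi_1D\to\pi_1S_d$ is onto. The meridian of $D$ is null-homotopic in $S_d\setminus D$, and $S_d\setminus D$ contains an embedded sphere of square $-3$.*

*Proof.* At least three invariant fibres of $\beta$ have fixed points of type $\frac13(1,1)$. Let $F_0$ be one of them, and let $A\subset S_d$ be the proper transform of $F_0/\mathbb Z_3$. The equation $36=3(2g(A)-2)+6$ gives $g(A)=6$.

The curve $A$ meets three $(-3)$-curves $\Theta_1,\Theta_2,\Theta_3$, each once and transversally. The corresponding fibre of $S_d\to\mathbb P^1$ is $3A+\Theta_1+\Theta_2+\Theta_3$, so $A^2=-1$.

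Let $D$ be the symplectic smoothing of $A\cup\Theta_1$. It has genus 6 and square $-1-3+2=-2$. By Proposition 3, $\pi_1A$ surjects onto $\pi_1S_d$. Since $D$ contains $A$ minus a disc, so does $\pi_1D$. The sphere $\Theta_2$ meets $D$ once, so it provides a null-homotopy of the meridian. A $(-3)$-curve in another fibre is disjoint from $D$. ∎

## 4. Simply connected manifolds containing a torus

We use three standard tools.

* **Symplectic sum** [Go]. Two closed symplectic 4-manifolds can be summed along connected symplectic surfaces of the same genus $g$ and opposite squares. After rescaling one form, the surfaces can be identified by any isotopy class of orientation-preserving diffeomorphisms. The sum has
$$(c,\chi)=\big(c'+c''+8(g-1),\ \chi'+\chi''+g-1\big).$$
For $g\ge1$, Usher's theorem [Us] says that the sum is minimal provided that neither complement contains a symplectic $(-1)$-sphere and neither surface is a section of an $S^2$-bundle. The second condition will always be clear from the Euler characteristic, the fundamental group, or asphericity. Symplectic and smooth minimality are equivalent [Ta3, Li].
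* **Luttinger surgery** [ADK]. Surgery on a Lagrangian torus along a curve $\lambda$ reglues $T^2\times D^2$ so that the Lagrangian push-off of $\lambda$ becomes homotopic to the meridian or its inverse. The result is symplectic, with the same $e$ and $\sigma$. Minimality is preserved [HL].
* **Perturbation** [Go, Lemma 1.6]. Disjoint Lagrangian tori with linearly independent real homology classes become symplectic after a small perturbation of the form.

**Definition.** A *good pair* $(M,T)$ consists of a closed minimal symplectic 4-manifold $M$ and a symplectic torus $T$ of square zero, such that $M\setminus T$ is simply connected and contains a smoothly embedded sphere of square $-3$. Let $\mathcal G$ be the set of values $(c(M),\chi(M))$ of good pairs.

We will show that $\mathcal G$ contains the whole region $0\le c\le9\chi-27$.

### 4.1 Tori in products of surfaces

We use the Lagrangian tori of [FPS, BK3]. As in [BH], we only need to know loops up to conjugacy.

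Let $\Sigma,\Sigma'$ be closed surfaces of positive genus, and give $\Sigma\times\Sigma'$ a product symplectic form. Choose disjoint one-holed tori $H_i\subset\Sigma$ and $H_j'\subset\Sigma'$ with connected planar complements. Let $a_i,b_i\subset H_i$ and $x_j,y_j\subset H_j'$ be pairs of simple closed curves meeting once. We also write $a_i$ for the loop $a_i\times\{q\}$ with $q$ outside the $H_j'$, and similarly for the other curves.

A *standard pair* in the block $H_i\times H_j'$ is a pair of disjoint Lagrangian tori
$$L=u\times v,\qquad L'=u'\times w .$$
Here $\{u,u^*\}=\{a_i,b_i\}$ and $\{v,w\}=\{x_j,y_j\}$, and $u'$ is a nearby parallel copy of $u$. We also allow the two factors to exchange roles. Choose at most one standard pair in each block, and let $U$ be the complement of small neighbourhoods of all the chosen tori.

**Lemma 5.** *Each chosen torus has a dual torus that meets it once transversally and misses the others. In $U$:*

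(a) *the meridian of $L$ is a commutator of loops freely homotopic to $u^*$ and $w$, and the meridian of $L'$ is a commutator of loops freely homotopic to $u^*$ and $v$;*

(b) *the Lagrangian push-off of each circle factor of a chosen torus is freely homotopic to the loop of the same name.*

*Proof.* Let $w''$ be a parallel copy of $w$. The torus $u^*\times w''$ meets $L$ once and misses all the other chosen tori. Puncturing it expresses the meridian of $L$ as a commutator of loops freely homotopic to $u^*\times\{z'\}$ and $\{z\}\times w''$. We may take $z'\notin v\cup w$, and $z$ outside the thin annulus bounded by $u\cup u'$.

Move $z'$ out of $H_j'$ avoiding $v\cup w$, and move $z$ out of $H_i$ avoiding $u\cup u'$. These motions give the required homotopies in $U$. For $L'$, exchange $v$ and $w$.

A Lagrangian push-off of a product torus is a product of parallel curves. The same motions therefore prove (b). ∎

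**Lemma 6.** *Let $R$ be a closed symplectic 4-manifold with cyclic, possibly trivial, fundamental group. Let $D\subset R$ be a connected symplectic surface of genus $g\ge2$ and square $-2$. Assume that*

* *$\pi_1D\to\pi_1R$ is onto, and the meridian of $D$ is null-homotopic in $R\setminus D$;*
* *$R\setminus D$ contains an embedded sphere of square $-3$ and no symplectic $(-1)$-sphere.*

*Then $\big(c(R)+8(g-1),\ \chi(R)+g-1\big)\in\mathcal G$.*

*Proof.* Let $Q=\Sigma_{g-1}\times T^2$, and write $x,y$ for the curves in the second factor. Choose points $p\in\Sigma_{g-1}$ and $q\in T^2$ outside the one-holed tori. Smooth the double point of $(\Sigma_{g-1}\times\{q\})\cup(\{p\}\times T^2)$. This gives a symplectic surface $D'$ of genus $g$ and square 2, and $\pi_1D'\to\pi_1Q$ is onto. The curves $a_i,b_i,x,y$ form a geometric symplectic basis on $D'$. The surface $D'$ misses all the blocks, and the homotopies of Lemma 5 can be taken to avoid it.

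The homomorphism $H_1(D)\to\pi_1R$ factors through a primitive homomorphism $H_1(D)\to\mathbb Z$. The mapping class group acts transitively on primitive homomorphisms. So we can identify $D'$ with $D$ in such a way that every basis curve except possibly $x$ is null-homotopic in $R$.

Take the standard pair $L=a_1\times x$ and $T=a_1'\times y$. Let $Q'$ be the result of Luttinger surgery on $L$ along $x$. It is minimal because $Q$ is aspherical. The sum
$$M=R\,\#_{D=D'}\,Q'$$
is minimal and has the stated invariants. The torus $T$ still has its dual torus, so a perturbation makes it symplectic. The $(-3)$-sphere survives in $M\setminus T$.

It remains to compute $\pi_1(M\setminus T)$. The loops $a_i,b_i,y$ are freely homotopic to lifts of the corresponding basis curves to the circle bundle along which the sum is formed. Since $\pi_1(R\setminus D)=\pi_1R$, these loops are null-homotopic. In particular $b_1$ is trivial. By Lemma 5(a), the meridians of $L$ and $T$ are trivial. The surgery then kills $x$.

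Thus $\pi_1(M\setminus T)$ is a quotient of $\pi_1(R\#_{D=D'}Q)$ in which all the basis curves die. Since the meridian of $D$ is trivial, $\pi_1(R\#_{D=D'}Q)$ is the pushout of $\pi_1R\leftarrow\pi_1D\to\pi_1Q$. Both maps are onto, so the pushout is a quotient of $\pi_1D$ and is normally generated by the basis curves. Hence $\pi_1(M\setminus T)=1$. ∎

### 4.2 Increments

**Lemma 7.** *If $(c,\chi)\in\mathcal G$, then $(c+j,\chi+1)\in\mathcal G$ for $j=0,2,4,6,8$.*

*Proof.* Let $(M,T)$ be a good pair. Each construction below changes $M$ only near $T$, so the $(-3)$-sphere survives. In each case Usher's theorem gives minimality.

*The case $j=0$.* Sum a parallel copy $T'$ of $T$ with a fibre of the rational elliptic surface $E(1)$. The fibre is anticanonical, so it meets every symplectic $(-1)$-sphere. Its complement is simply connected. The group $\pi_1(M\setminus(T\cup T'))$ is normally generated by the meridian of $T'$, which the sum kills. So the complement of $T$ remains simply connected.

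*The cases $j=2,4,6$.* We use the minimal telescoping triples of [ABBKP, Definition 2 and §5]. For each such $j$ they provide a minimal symplectic manifold $Q_j$ with $(c,\chi)=(j,1)$. It contains disjoint, homologically independent Lagrangian tori $T_1,T_2$ for which both maps
$$\pi_1(Q_j\setminus(T_1\cup T_2))\to\pi_1Q_j\leftarrow\pi_1T_2$$
are isomorphisms. Make both tori symplectic and form $M\#_{T=T_2}Q_j$. By van Kampen's theorem the complement of $T_1$ is simply connected.

*The case $j=8$* (compare [ABBKP, Lemma 16]). In $\Sigma_2\times\Sigma_2$, which has $(c,\chi)=(8,1)$, take the following four standard pairs.

| torus | meridian is a commutator of | surgery curve |
|---|---|---|
| $T_0=a_1\times x_1$ | $b_1,\ y_1$ | none |
| $a_1'\times y_1$ | $b_1,\ x_1$ | $y_1$ |
| $a_2\times y_1$ | $b_2,\ x_1$ | $a_2$ |
| $b_2\times y_1'$ | $a_2,\ x_1$ | $b_2$ |
| $b_2\times x_2$ | $a_2,\ y_2$ | $x_2$ |
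| $b_2'\times y_2$ | $a_2,\ x_2$ | $y_2$ |
| $b_1\times x_2$ | $a_1,\ y_2$ | $b_1$ |
| $T_1=b_1'\times y_2$ | $a_1,\ x_2$ | none |

Perform the six Luttinger surgeries. The dual tori show that $T_0$ and $T_1$ remain homologically independent, so we can make both symplectic. Sum with $M$ along $T_0=T$, and call the result $M'$.

The group $\pi_1(M'\setminus T_1)$ is a quotient of $\pi_1U$. Since $M\setminus T$ is simply connected, the loops $a_1,x_1$ and the meridian of $T_0$ die in it. Now go down the table. In each subsequent row, one entry of the commutator is already trivial. So the meridian dies, and with it the surgery curve.

Thus all eight meridians and all eight loops $a_i,b_i,x_i,y_i$ die. The quotient of $\pi_1U$ by the meridians is $\pi_1(\Sigma_2\times\Sigma_2)$, which these loops normally generate. Hence $(M',T_1)$ is a good pair. ∎

### 4.3 Starting points

**Lemma 8.** *$\mathcal G$ contains $(2,2)$, $(3,2)$, $(0,3)$ and $(1,3)$.*

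*Proof.* We use two classical genus 2 curves $D$ (compare [Go, §5]):

1. a general curve of bidegree $(2,3)$ in $\mathbb P^1\times\mathbb P^1$, with $D^2=12$;
2. a general member of $|-2K|$ on a del Pezzo surface of degree one, with $D^2=4$.

In both cases $K+D$ is nef. In both cases there is also a smooth rational curve $\ell$, transverse to $D$, with $\ell^2-\ell\cdot D=-3$. In the first case take a ruling meeting $D$ three times. In the second take a $(-1)$-curve.

Blow up the points of $\ell\cap D$ and further distinct points of $D$. In case $i$, let $R_i$ be the surface obtained when the proper transform, still called $D$, has square $0$. Let $R_i'$ be the surface obtained when it has square $-2$. All four surfaces have $\chi=1$, and
$$c(R_1)=-4,\quad c(R_2)=-3,\quad c(R_1')=-6,\quad c(R_2')=-5 .$$

In each surface an exceptional curve meets $D$ once, so the complement of $D$ is simply connected. This complement contains the proper transform of $\ell$, a sphere of square $-3$. It contains no symplectic $(-1)$-sphere for a Kähler form. Indeed, the class $\varepsilon$ of such a sphere would satisfy $(K+D)\cdot\varepsilon=-1$. But an exceptional class is represented by a possibly reducible holomorphic curve, and $K+D$ is the pull-back of a nef class.

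Lemma 6 applied to $R_1'$ and $R_2'$ gives $(2,2)$ and $(3,2)$.

The sums $R_1\#_DR_1$ and $R_1\#_DR_2$ are minimal and simply connected, with invariants $(0,3)$ and $(1,3)$. Each has a neck $D\times S^1\times[-1,1]$ with a product symplectic form. Let $a,b\subset D$ be simple closed curves meeting once. The torus $T=a\times S^1\times\{0\}$ is Lagrangian.

Cap off the annulus $b\times\{pt\}\times[-1,1]$ by null-homotopies in the two sides. This gives a map of a sphere that meets $T$ transversally in exactly one point. So $T$ is homologically essential and its complement is simply connected. Perturbing the form gives a good pair. ∎

**Proposition 9.** *$\mathcal G$ contains every pair of integers with $0\le c\le9\chi-27$.*

*Proof.* Put $\sigma=c-8\chi$. The hypothesis gives $\chi\ge3$ and $\chi\ge\sigma+27$.

Suppose first that $\sigma\ge-14$. Let $m=\sigma+14$ and $d=3m+2$. By Proposition 2, $S_d$ is minimal with invariants $(9m+50,\,m+8)$. By Proposition 3 and Lemma 4, Lemma 6 applies with $g=6$. It gives
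$$(9m+90,\ m+13)\in\mathcal G .$$
This point has signature $\sigma$ and second coordinate $\sigma+27$. Add $(8,1)$ exactly $\chi-\sigma-27$ times, using Lemma 7.

Now suppose that $\sigma\le-15$. If $c\in\{0,1\}$, start from $(c,3)$ and add copies of $(0,1)$. If $c\ge2$, choose $c_0\in\{2,3\}$ of the same parity as $c$. Then $c-c_0$ is an even integer between $0$ and $8(\chi-2)$. So it is a sum of $\chi-2$ elements of $\{0,2,4,6,8\}$. Start from $(c_0,2)$ and apply Lemma 7. ∎

## 5. Prescribing the fundamental group

The next lemma is a variant of the constructions in [Go, BK2].

**Lemma 10.** *There is a closed aspherical symplectic 4-manifold $N$ with $e=\sigma=0$ that contains disjoint symplectic tori $T_0,\dots,T_k$ of square zero, such that*
$$\pi_1N/\langle\!\langle\pi_1T_0,\dots,\pi_1T_k\rangle\!\rangle\cong G .$$

*Proof.* Suppose $G=\mathbb Z_p\oplus\mathbb Z_q$. Let $N$ be the product of a circle with the mapping torus of
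$$\psi=\begin{pmatrix}1+pq&p\\ q&1\end{pmatrix}\in SL_2(\mathbb Z)$$
acting on $T^2$. This is a torus bundle over a torus, and the sum of the area forms of base and fibre is symplectic. The zero section $T_0$ is symplectic of square zero. The quotient group is $\operatorname{coker}(\psi-1)\cong\mathbb Z_p\oplus\mathbb Z_q$.

Otherwise let $G$ have $g\ge1$ generators and $r$ relators, with $k=g+r$. The quotient of $\pi_1\Sigma_g$ by $b_1,\dots,b_g$ is free of rank $g$. So there are loops $\lambda_1,\dots,\lambda_k:S^1\to\Sigma_g$ whose normal closure has quotient $G$. Let $\lambda_0$ be a constant loop. After a small perturbation, the graphs of the $\lambda_i$ are disjoint embedded circles in $S^1\times\Sigma_g$.

Give $N=S^1\times S^1\times\Sigma_g$ the product form and put $T_i=S^1\times\operatorname{graph}(\lambda_i)$. These tori have square zero. They are symplectic because they are sections over $S^1\times S^1$ on which the area form of $\Sigma_g$ vanishes. Killing $\pi_1T_0$ leaves $\pi_1\Sigma_g$, and killing $\pi_1T_i$ then kills $\lambda_i$. ∎

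Let $(c,\chi)$ be as in Theorem A. By Proposition 9 there is a good pair $(M,T)$ with invariants $(c,\chi-k)$. Define $Z$ by summing $N$ with $M$ along $T_0=T$, and with a copy of $E(1)$ along each of $T_1,\dots,T_k$.

The manifold $Z$ is symplectic with invariants $(c,\chi)$, and it is minimal by Usher's theorem. Each piece glued to $N\setminus\bigcup\nu T_i$ is simply connected, so it kills exactly the fundamental group of its boundary 3-torus. Hence $\pi_1Z\cong G$.

The $(-3)$-sphere lifts to the universal cover, which is therefore nonspin. Finally,
$$b^+(Z)=2\chi-1+b_1(Z)\ge5,\qquad b^-(Z)=b^+(Z)-\sigma(Z)\ge\chi+26 . \tag{1}$$

## 6. Smooth structures

Let $W=M\setminus\nu T\subset Z$. It is compact and simply connected. Let $T'\subset W$ be a symplectic parallel copy of $T$, lying in a slightly larger product neighbourhood of $T$ that misses the $(-3)$-sphere. Push-offs of loops on $T'$ can be moved out of this larger neighbourhood, whose complement is simply connected. They are therefore null-homotopic in $W\setminus\nu T'$.

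For a knot $J\subset S^3$ with exterior $X_J$, Fintushel–Stern knot surgery [FS2] gives
$$Z_J=(Z\setminus\nu T')\cup(S^1\times X_J).$$
The longitude of $J$ is glued to the meridian of $T'$. The circle factor and the meridian of $J$ are glued to push-offs of generators of $\pi_1T'$. Define $W_J\subset Z_J$ in the same way. If $J$ is fibred, then $Z_J$ is symplectic [FS2].

Let $J_{0,n}$ be the connected sum of $n\ge1$ copies of the trefoil and $n$ copies of its reversed mirror image. Define $J_{1,n}$ in the same way from the twist knot $7_2$. All these knots are slice, and the $J_{0,n}$ are fibred. Their Alexander polynomials are
$$\Delta_{J_{0,n}}=(t-1+t^{-1})^{2n},\qquad\Delta_{J_{1,n}}=(3t-5+3t^{-1})^{2n}.$$
From now on $J$ is one of these knots. We show that the manifolds $Z_J$ form the two families in Theorem A.

### 6.1 Homeomorphism type

Let $\mathcal C\subset S^3\times I$ be the exterior of a concordance from the unknot to $J$. Then
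$$\mathcal W=\big((W\setminus\nu T')\times I\big)\cup(S^1\times\mathcal C)$$
is a cobordism from $W$ to $W_J$ that is a product along the boundary.

The group $\pi_1(S^1\times\mathcal C)$ is normally generated by the circle factor and the knot meridian. Both die in $W\setminus\nu T'$, so this whole group dies in $\mathcal W$. In particular the meridian of $T'$ dies, and it normally generates $\pi_1(W\setminus\nu T')$. Thus $\mathcal W$ is simply connected. The same argument shows that $W_J$ is simply connected.

The inclusions of the two knot exteriors into $\mathcal C$ are homology isomorphisms. By Mayer–Vietoris, $\mathcal W$ is an h-cobordism. By Freedman's theorem [FQ, Theorem 7.1A], $W_J$ is homeomorphic to $W$ relative to the boundary. Hence $Z_J$ is homeomorphic to $Z$, whatever the group $G$.

### 6.2 Seiberg–Witten invariants

Let $\mathcal H=H^2(Z;\mathbb Z)/\text{torsion}$, and put
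$$SW_Z=\sum_{\mathfrak s}SW_Z(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\mathbb Z[\mathcal H].$$
The sum is over spin$^c$ structures of expected dimension zero. The ring $\mathbb Z[\mathcal H]$ is a unique factorization domain whose units are the signed monomials.

We use the knot surgery formula of [FS2]. For arbitrary fundamental group it follows from [MT] and [Ta4, Theorem 1.1]. It applies to a square-zero torus with nonzero real homology class in a manifold with $b^+>1$. Under the natural isometry of cohomology lattices, it reads
$$SW_{Z_J}=\pm\, SW_Z\cdot\Delta_J(e^{2[T']}). \tag{2}$$

For a symplectic manifold with $b^+>1$, form $\omega$ and canonical class $K$, we use two consequences of Taubes's work.

* **(T1)** The coefficient of $e^K$ is $\pm1$, and every other class $\lambda$ that occurs has $\lambda\cdot\omega<K\cdot\omega$ [Ta1, Ta2].
* **(T2)** If the manifold is minimal, then $(K-\lambda)^2\ge0$ for every class $\lambda$ that occurs.

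To see (T2), recall from [Ta3] that $(K-\lambda)/2$ is represented by a possibly empty pseudoholomorphic curve, and that on a minimal manifold $K$ is nonnegative on all such curves. Since $\lambda^2=K^2$, we get $(K-\lambda)^2=2K\cdot(K-\lambda)\ge0$.

By (2) and (T1), $SW_{Z_J}\ne0$. With the opposite orientation, $Z_J$ has $b^+>1$ by (1) and contains a sphere of square $+3$. All its Seiberg–Witten invariants for that orientation therefore vanish [FS1]. So it has no symplectic form inducing the opposite orientation, and no diffeomorphism between two of the $Z_J$ reverses orientation.

The number of irreducible factors of $SW_{Z_J}$, counted with multiplicity, is thus a diffeomorphism invariant. By (2) it increases strictly with $n$ in each family. So the members of each family are pairwise nondiffeomorphic.

The manifolds $Z_{J_{0,n}}$ are symplectic. Suppose that $Z_{J_{1,n}}$ had a symplectic form $\omega'$ inducing the given orientation. By (T1), the part of its polynomial of highest $\omega'$-degree would be a unit. Taking the highest part is multiplicative. The highest part of $\Delta_{J_{1,n}}(e^{2[T']})$ is either $9^n$ times a monomial or the whole polynomial, and neither is a unit. This contradicts (2). So $Z_{J_{1,n}}$ is not symplectic with either orientation.

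### 6.3 Minimality

We claim that there is no splitting $Z_J=Z_1\#Z_2$ with $Z_2$ simply connected, $b^+(Z_2)=0$ and $b_2(Z_2)>0$. In particular, $Z_J$ is minimal.

Suppose there is such a splitting. By Donaldson's diagonalization theorem there is a class $\varepsilon\in H^2(Z_2)$ with $\varepsilon^2=-1$. By the blow-up formula for a negative definite summand [FS1, KMT, Nic], the coefficients of $SW_{Z_J}$ modulo 2 are invariant under reflection in $\varepsilon$.

Let $K$ be the canonical class of $Z$. We have $\omega\cdot[T']>0$, and the leading coefficient of $\Delta_J$ is odd. So by (2) and (T1), the class $\kappa=K+4n[T']$ has odd coefficient in $SW_{Z_J}$. Its reflection $\kappa'=\kappa+2(\kappa\cdot\varepsilon)\varepsilon$ therefore also occurs. Since $\kappa$ is characteristic, $\kappa\cdot\varepsilon$ is odd, and
$$(\kappa-\kappa')^2=-4(\kappa\cdot\varepsilon)^2<0 .$$

On the other hand, (2) shows that $\kappa'=\lambda+2j[T']$ for some integer $j$ and some class $\lambda$ occurring in $SW_Z$. The adjunction inequality gives $K\cdot[T']=\lambda\cdot[T']=0$. Hence $(\kappa-\kappa')^2=(K-\lambda)^2\ge0$ by (T2). This contradiction proves the claim.

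### 6.4 Irreducibility

We adapt the covering argument of [KMT]. Let $G$ be residually finite, and suppose $Z_J=Z_1\#Z_2$. Since $SW_{Z_J}\ne0$, we may assume that $b^+(Z_2)=0$. Then $b^+(Z_1)>0$.

Every finite connected cover of $Z_J$ has nonzero Seiberg–Witten polynomial. Indeed, the cover is trivial over the simply connected piece $W_J$. Replacing each copy of $W_J$ by $W$ gives a finite cover of $Z$, which is symplectic with $b^+>1$. The original cover is recovered by knot surgeries on the lifts of $T'$, which are disjoint symplectic tori. By (T1) and repeated use of (2), its polynomial is a product of nonzero elements of an integral domain.

Suppose that $\pi_1Z_2\ne1$. As a subgroup of $G$ it is residually finite, so it has a subgroup of some finite index $m\ge2$. Then $Z_J$ has a finite cover of the form $\widetilde Z_2\,\#\,mZ_1$. This is a connected sum of two manifolds with $b^+>0$, so its invariants vanish. That is a contradiction.

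So $Z_2$ is simply connected, and $b_2(Z_2)=0$ by §6.3. By Freedman's theorem $Z_2$ is homeomorphic to $S^4$. This completes the proof of Theorem A. ∎

**Proof of Corollary C.** Apply Theorem A with $G=1$, $\mathbb Z_p$ or $\mathbb Z$. The manifold $Z$ is smooth, its intersection form is odd and indefinite, and its universal cover is nonspin. Its homeomorphism type is the listed one by Freedman's classification [FQ] when $G=1$, and by Hambleton–Kreck [HK, Theorem C] when $G=\mathbb Z_p$. When $G=\mathbb Z$ it is the listed one by Hambleton–Teichner [HT, Corollary 3], whose hypothesis $b_2-|\sigma|\ge6$ follows from (1). For the last sentence of the corollary, substitute $\chi=(a+1)/2$ and $c=5a+4-b$. ∎
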